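# Constant-Competitive Online Algorithms for Min-Sum Dynamization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Min-Sum Dynamization, introduced by Mathieu, Rajaraman, Young and Yousefi, models the choice of merges in the logarithmic method and in log-structured databases. The best previous competitive ratio was $\Theta(\log^* m)$ for $m$ insertions, attained by an algorithm that follows a laminar schedule. We treat the problem as a parking permit problem with freely placed permits, and obtain a deterministic algorithm with a *constant* competitive ratio. The ratio remains constant under general subadditive build costs, which capture updates, deletions and expiration.

## 1 Introduction

Dynamization is a standard way to add insertions to a static data structure. The data is kept in several immutable *components*, which are merged from time to time, and each query searches all of them. This is the principle behind the logarithmic method [2] and log-structured merge (LSM) databases [11]. In this paper, we show that the merges can be chosen online at a cost within a constant factor of the best choice in hindsight.

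The problem is easily described in terms of a database. Batches of different sizes arrive over time and must be stored in files. Writing a file costs its size, and each query costs one disk access per file. Merging files makes later queries cheaper, but the data must be written again. Without knowing the future workload, which files should be merged, and when?

The best previous algorithm, Adaptive-Binary [8], merges all components of weight at most $2^j$ every $2^j$ steps. Its schedule is therefore a laminar family of time intervals. Coester and Turoczy [7] recently improved the bounds for the Parking Permit Problem by abandoning such a laminar family. They work with the covering program in which a permit may start at any time, and apply multiplicative updates to a *sum* of variables instead of each variable separately. We follow them in abandoning the laminar family. Each component receives its own time window, and the quantity that we update multiplicatively is the total weight of a merge.

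### 1.1 Our Results

Table 1 compares our bounds with earlier work. All our algorithms are deterministic, and the guarantees have no additive term.

| Build costs | Previous | New |
|---|---|---|
| Fixed weights | $\Theta(\log^* m)$ [8]; $O(1)$ on read-heavy inputs [9] | $51$ |
| Decreasing weights | – | $62$ |
| General, including LSM | – | $372$ |

*Table 1: Competitive ratios of algorithms for Min-Sum Dynamization with $m$ non-empty batches. A dash means that we know of no bound stated for the variant.*

In Section 2, we settle the question, left open by [8], of whether the competitive ratio must grow with the input.

**Theorem 1.** *Min-Sum Dynamization has a deterministic $51$-competitive algorithm. With decreasing weights, the same algorithm is $62$-competitive.*

The difficulty is that a set which the optimum stores in one component may be scattered over many components of the algorithm, each incurring further costs. In our algorithm, a merge that leaves a candidate behind doubles the target for the total weight of the next merge involving that candidate. As a result, the components that collect parts of any fixed set grow geometrically, apart from one nested sequence. This makes a natural dual solution feasible up to a constant factor.

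In Section 3, we extend the guarantee to the most general cost model of [8].

**Theorem 2.** *General Min-Sum Dynamization, and in particular its LSM variant, has a deterministic $372$-competitive algorithm.*

We have not optimized the constants. Our algorithms may merge components that are not adjacent in insertion order, as the model allows and as Adaptive-Binary also does. We do not resolve whether a constant ratio is possible when only the newest components may be merged.

### 1.2 Related Work

#### 1.2.1 Dynamization

Bentley and Saxe [2] studied worst-case tradeoffs between build and query costs for uniform insertions. Mathieu, Staelin, Young and Yousefi [9] began the competitive analysis of merge policies, in a model where components form a stack. For linear query costs, they obtained a constant ratio on read-heavy inputs. They asked whether this is possible on all inputs, and conjectured that it requires merges away from the top of the stack.

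Mathieu, Rajaraman, Young and Yousefi [8] defined Min-Sum Dynamization, where arbitrary merges are allowed, and proved that Adaptive-Binary has ratio $\Theta(\log^* m)$. They also introduced the decreasing-weights, LSM and general cost models. In these models they gave $k$-competitive algorithms for the companion problem in which at most $k$ components may exist at a time.

#### 1.2.2 Primal-Dual Algorithms

The online primal-dual method is surveyed by Buchbinder and Naor [6]. Generic algorithms lose logarithmic factors here: as noted in [8], the algorithm of Buchbinder, Chen and Naor [4] gives a ratio of $O(\log^2 n)$ for $n$ steps. The Parking Permit Problem is due to Meyerson [10]. From its treatment in [7] we take the idea of avoiding laminarity; that work also has a formulation with freely placed permits and updates a sum. Our update is a discrete doubling, and we use the dual only in the analysis.

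We also borrow from algorithms for requests with deadlines or delay. Doubling the extent of a service appears in aggregation on a line [3], and spending a budget on the most urgent requests appears in [5]. Giving requests levels, which rise when a service leaves them behind, is due to Azar and Touitou [1]. The additional obstacle in dynamization is that a merge does not remove its inputs for good. It creates a new component with its own deadline, which the optimum need not pay for. Lemmas 5 and 6 control these components.

### 1.3 Preliminaries

We follow the definitions of [8]. The input is a sequence of disjoint finite sets of items $I_1,\dots,I_n$, called *batches*, which may be empty. Let $U_t=I_1\cup\dots\cup I_t$. At step $t$, the algorithm learns $I_t$ and a build cost function $\mathrm{wt}_t:2^{U_t}\to\mathbb R_{\ge0}$. It chooses a family $\mathcal C_t$ of possibly overlapping sets with union $U_t$, and pays
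$$\sum_{S\in\mathcal C_t\setminus\mathcal C_{t-1}}\mathrm{wt}_t(S)\;+\;|\mathcal C_t|,$$
where $\mathcal C_0=\emptyset$. The two terms are the *build cost* and the *query cost*. An algorithm is $\rho$-competitive if its total cost $\mathrm{alg}$ is at most $\rho\cdot\mathrm{opt}$ on every input.

With *decreasing weights*, $\mathrm{wt}_t(S)=\sum_{u\in S}\mathrm{wt}_t(u)$, and each $\mathrm{wt}_t(u)\ge 0$ is non-increasing in $t$. The basic problem has *fixed weights*, which do not depend on $t$. The *general* variant assumes only the following, for all $i\le t$ and all sets on which the costs are defined:

- **(R1)** $\mathrm{wt}_t(S\cup S')\le \mathrm{wt}_t(S)+\mathrm{wt}_t(S')$.
- **(R2)** $\mathrm{wt}_t(S\setminus U_i)\le \mathrm{wt}_t(S)$ whenever $S\ne U_t$.
- **(R3)** $\mathrm{wt}_t(S)\le \mathrm{wt}_i(S)$.

The LSM costs, in which overwritten and expired entries are garbage collected, satisfy these conditions [8].

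A *permit* is a triple $(Z,p,q)$ with $p\le q$ and $Z\subseteq U_p$. It represents building $Z$ at step $p$ and keeping it through step $q$, and it is *active* at steps $p,\dots,q$. Every solution is a collection of permits, one for each maximal run of steps during which a set is in the cover. This gives the following relaxation and its dual.

**Primal:**
$$\begin{aligned}
\text{Minimize}\quad & B(x)+Q(x)\\
\text{subject to}\quad & \sum_{Z\ni u}\ \sum_{p\le t\le q}x_{Z,p,q}\ge1 && \text{for all } t \text{ and } u\in U_t,\\
& x\ge 0,
\end{aligned}$$
where $B(x)=\sum \mathrm{wt}_p(Z)\,x_{Z,p,q}$ and $Q(x)=\sum (q-p+1)\,x_{Z,p,q}$.

**Dual:**
$$\begin{aligned}
\text{Maximize}\quad & \sum_t\sum_{u\in U_t}y_{u,t}\\
\text{subject to}\quad & \sum_{u\in Z}\sum_{t=p}^q y_{u,t}\le \mathrm{wt}_p(Z)+(q-p+1) && \text{for all permits }(Z,p,q),\\
& y\ge 0.
\end{aligned}$$

The variable $y_{u,t}$ is the cost attributed to storing item $u$ at step $t$. The constraints say that a set of items, over a period of time, cannot be held responsible for more than it would cost to keep them together.

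## 2 Additive Build Costs

In this section we prove Theorem 1. We compare against fractional solutions, as this will be needed in Section 3.

**Lemma 3.** *For decreasing weights, Algorithm 1 satisfies $\mathrm{alg}\le 62B(x)+51Q(x)$ for every feasible primal solution $x$. For fixed weights, it satisfies $\mathrm{alg}\le 42B(x)+51Q(x)$.*

### 2.1 The Algorithm

We identify step $t$ with the real interval $[t,t+1)$. To avoid zero weights, let $\varepsilon=1/62$. For $u\in I_i$ and real $\tau\in[i,n+1)$, define
$$w_\tau(u)=\mathrm{wt}_{\lfloor\tau\rfloor}(u)+\frac{\varepsilon}{i(i+1)|I_i|},$$
and extend $w_\tau$ additively to sets. These weights are positive and non-increasing in $\tau$, and
$$\mathrm{wt}_t(S)\le w_t(S)\le\mathrm{wt}_t(S)+\varepsilon. \tag{1}$$

The algorithm maintains a partition of the items into components. A component $X$ created at time $b(X)$ has

- *size* $s(X)=w_{b(X)}(X)$,
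- *deadline* $d(X)=b(X)+s(X)$ and *window* $J(X)=[b(X),d(X))$, and
- an integer *level* $\ell(X)$, initially $\lfloor\log_2 s(X)\rfloor$.

The deadline is the time at which keeping $X$ has cost as much as building it. Components created by different operations are regarded as distinct, even if they contain the same items.

**Algorithm 1** (step $t$).

1. If $I_t\neq\emptyset$, create the component $I_t$ at time $t$.
2. While some component has deadline less than $t+1$:
   1. Let $X$ have the earliest deadline. Put $\tau=d(X)$ and $\ell=\ell(X)$.
   2. List the components of level at most $\ell$ in order of deadline, starting with $X$.
   3. Take the shortest prefix of the list whose total $w_\tau$-weight is at least $2^{\ell+1}$. If there is none, take the whole list.
   4. Replace the components taken by their union, a component created at time $\tau$.
   5. Raise the level of every listed component that was not taken to $\ell+1$.
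3. Output the current components as $\mathcal C_t$.

An iteration of the loop is a *merge* of level $\ell$ at time $\tau$, with *trigger* $X$. The components taken are its *inputs*, and their union is its *result*. The merge is *full* if the result has size at least $2^{\ell+1}$.

Merges occur in non-decreasing order of time. The loop terminates, because each merge either reduces the number of components or postpones a deadline by at least the smallest current item weight.

The level of a component never decreases, so $w_\tau(Y)\le s(Y)<2^{\ell(Y)+1}$ for every current component $Y$. A merge of level $\ell$ therefore has the following properties.

- **(M1)** Its result has size less than $2^{\ell+2}$. The initial level of the result is $\ell+1$ if the merge is full, and at most $\ell$ otherwise.
- **(M2)** If it is not full, it takes every component of level at most $\ell$.
- **(M3)** Immediately afterwards, every component has level at least $\ell+1$, except for the result when the merge is not full.

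### 2.2 The Structure of Merges

A merge is *primary* if its trigger still has its initial level. Otherwise, the merge that last raised the level of the trigger is its *predecessor*. If $\psi$ is the predecessor of $\varphi$, we call $\varphi$ a *successor* of $\psi$. In that case $\psi$ is full by (M2), and the level of $\varphi$ exceeds that of $\psi$ by exactly one.

**Lemma 4.** *Let $\varphi$ be a successor of $\psi$. Then $\varphi$ is the first merge after $\psi$ whose level exceeds that of $\psi$. In particular, successors are unique. Moreover, the deadline of every input of $\psi$ is at most the time of $\varphi$.*

*Proof.* Let $\ell$ be the level of $\psi$ and $X$ the trigger of $\varphi$. Between the two merges, $X$ has level $\ell+1$. Any intervening merge of level at least $\ell+1$ would have taken $X$ or raised its level, so there is none. Since $\psi$ listed $X$ without taking it, every input of $\psi$ has deadline at most $d(X)$, which is the time of $\varphi$. ∎

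Call a component *charged* if it triggers a primary merge, or is an input of a merge that has a successor. The charged components will define the dual solution. A component may be merged long before its window ends, so we must bound the overlap between their windows.

**Lemma 5.** *Every charged component has deadline less than $n+1$. For each item $u$, the charged components containing $u$ can be split into two families, each with pairwise disjoint windows.*

*Proof.* The deadline of a charged component is at most the time of some merge, by Lemma 4 or because the component is a trigger. This gives the first statement.

Let $X_1,X_2,\dots$ be all components containing $u$, in order of creation. It suffices to show that $d(X_i)\le b(X_{i+2})$ whenever $X_i$ is charged and $X_{i+2}$ exists, since we can then split by the parity of $i$.

If $X_i$ is a trigger, then $d(X_i)=b(X_{i+1})\le b(X_{i+2})$. Otherwise, $X_i$ is an input of a full merge $\psi$, of level $\ell$ say, with a successor $\varphi$. Its result $X_{i+1}$ has level at least $\ell+1$, so the merge that creates $X_{i+2}$ has level at least $\ell+1$. By Lemma 4, that merge is $\varphi$ or a later one, and $d(X_i)$ is at most the time of $\varphi$. ∎

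The next lemma describes how a fixed set can be scattered. Fix a step $p$ and a set $Z\subseteq U_p$. A merge is *late* if it takes place in step $p$ or afterwards. A late merge is a *record* if its level exceeds that of all earlier late merges. Let $\mathcal F$ consist of the results of full records. Let $\mathcal R$ consist of all other results of late merges that intersect $Z$.

**Lemma 6.** *The sizes of the components in $\mathcal F$ lie in distinct ranges $[2^j,2^{j+1})$, $j\in\mathbb Z$. Each component in $\mathcal R$ contains all earlier components in $\mathcal R$.*

*Proof.* The first statement follows from (M1), since records have distinct levels.

For the second, let $M$ denote the level of the latest record. The first late merge is a record, and we maintain two invariants from then on.

- (a) Every current component created by a late merge has level at most $M+1$.
- (b) A current component that intersects $Z$ and has level at most $M$ must be the newest member of $\mathcal R$.

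Invariant (a) holds because a merge of level $\ell$ assigns no level above $\ell+1$. Batches inserted after step $p$ are disjoint from $Z$, so they do not affect (b). We consider the two kinds of late merge.

*Case 1: the merge is a record.* By (M3), invariant (b) holds afterwards with the new value of $M$. Suppose that the result joins $\mathcal R$, so that the merge is not full. The previous member of $\mathcal R$, if any, is contained in a current component created by a late merge. By (a), the level of that component is at most the level of the new record. By (M2), it is an input, as required.

*Case 2: the merge is not a record.* Then all its inputs have level at most $M$. If none intersects $Z$, then $\mathcal R$ is unchanged and (b) persists. Otherwise, by (b), exactly one input intersects $Z$, and it is the newest member of $\mathcal R$. The result contains it and becomes the newest member. All other components that intersect $Z$ have level above $M$, so (b) persists. ∎

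### 2.3 Primal-Dual Analysis

*Proof of Lemma 3.* Each charged component distributes dual value evenly over its window. For $u\in U_t$, set
$$y_{u,t}=\sum_{X\ni u\text{ charged}}\frac{w_{d(X)}(u)}{s(X)}\,\bigl|J(X)\cap[t,t+1)\bigr|.$$
Since $J(X)$ has length $s(X)$ and ends before time $n+1$, the dual objective is
$$D=\sum_{X\text{ charged}}w_{d(X)}(X).$$
Let $\Sigma=\sum_{X\text{ charged}}s(X)$, and let $W=\sum_t w_t(I_t)$ be the total weight at insertion. We establish three claims.

1. The algorithm is feasible, and $\mathrm{alg}\le 2W+10\Sigma$.
2. We have $\Sigma\le D+2W$. For fixed weights, $\Sigma=D$.
3. Every permit $(Z,p,q)$ satisfies
$$\sum_{u\in Z}\sum_{t=p}^q y_{u,t}\le 4w_p(Z)+5(q-p+1).$$

**Claim 1.** The components always partition the inserted items, so the output is feasible. Each set in $\mathcal C_t\setminus\mathcal C_{t-1}$ was created during step $t$. By (1), the total build cost is thus at most $\sum_X s(X)$, where the sum is over all components ever created.

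After the insertion at time $t$, the number of components does not increase during $[t,t+1)$. Hence $|\mathcal C_t|$ is at most the integral of this number over $[t,t+1)$. No component outlives its deadline, so the total query cost is also at most $\sum_X s(X)$. The inserted components have total size $W$. It remains to show that the results of merges have total size at most $5\Sigma$.

By Lemma 4, the merges split into maximal chains $\psi_1,\dots,\psi_r$, where $\psi_1$ is primary and $\psi_{i+1}$ is the successor of $\psi_i$. Let $\ell$ be the level of $\psi_r$.

- If $r=1$, the trigger is charged and has size at least $2^\ell$. By (M1), the result is less than four times as large.
- If $r\ge2$, all inputs of $\psi_1,\dots,\psi_{r-1}$ are charged, and their total size is at least that of the results of these merges. The result of $\psi_r$ has size less than $2^{\ell+2}$, while that of the full merge $\psi_{r-1}$ has size at least $2^\ell$.

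In both cases, the results in the chain have total size at most five times that of its charged inputs. Each component is an input of at most one merge, so the claim follows.

**Claim 2.** We have
$$\Sigma-D=\sum_u\ \sum_{X\ni u\text{ charged}}\bigl(w_{b(X)}(u)-w_{d(X)}(u)\bigr).$$
This vanishes for fixed weights. In general, within each of the two families of Lemma 5, the differences are decreases in the weight of $u$ over disjoint intervals. They sum to at most the weight of $u$ at insertion.

**Claim 3.** Let $P=[p,q+1)$. The left-hand side is the sum of
$$\gamma(X)=\frac{w_{d(X)}(X\cap Z)}{s(X)}\,|J(X)\cap P|$$
over charged components $X$ that intersect $Z$ and whose window intersects $P$. For these components $d(X)>p$, which gives two bounds:
$$\gamma(X)\le w_p(X\cap Z)\qquad\text{and}\qquad\gamma(X)\le|J(X)\cap P|. \tag{2}$$
We divide the components into four classes.

*(i) Components not created by a late merge.* Since they intersect $Z$, they have $b(X)\le p$, so their windows contain $p$. By Lemma 5, each item lies in at most two of them. By the first bound in (2), they contribute at most $2w_p(Z)$.

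*(ii) Components of $\mathcal F$ with $s(X)>|P|$.* They are created during $P$, so their windows contain $q+1$. As in (i), they contribute at most $2w_p(Z)$.

*(iii) Components of $\mathcal F$ with $s(X)\le|P|$.* Each contributes at most $s(X)$. Suppose that the largest size lies in $[2^j,2^{j+1})$. By Lemma 6, the other sizes sum to less than $2^j+2^{j-1}+\dots=2^{j+1}\le2|P|$. The class contributes at most $3|P|$.

*(iv) Components of $\mathcal R$.* By Lemma 6, they have an item in common. By Lemma 5, each point of $P$ lies in at most two of their windows. By the second bound in (2), they contribute at most $2|P|$.

Adding the four bounds proves Claim 3.

Now let $x$ be feasible, and write $\widehat B=\sum w_p(Z)\,x_{Z,p,q}$. Every permit has length at least one, so (1) gives $\widehat B\le B(x)+\varepsilon Q(x)$. At the step when an item is inserted, it can only be covered by permits starting at that step. Hence $W\le\widehat B$.

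Multiplying Claim 3 by $x_{Z,p,q}$, summing, and using the primal constraints yields $D\le4\widehat B+5Q(x)$. By Claims 1 and 2,
$$\mathrm{alg}\le 22W+10D\le 62\widehat B+50Q(x)\le62B(x)+51Q(x).$$
For fixed weights, we obtain $\mathrm{alg}\le2W+10D\le42\widehat B+50Q(x)\le 42B(x)+51Q(x)$. ∎

Theorem 1 follows by taking $x$ to be the permits of an optimal solution.

## 3 General Build Costs

In this section we prove Theorem 2 by an online reduction to decreasing weights. The reduction groups items into blocks, and replaces the newest blocks by a single one whenever this saves enough weight. A replaced block is treated as an item whose weight has dropped to zero.

Throughout, fix an optimal solution of the general instance, with build cost $B^*$ and query cost $Q^*$. We call its permits *optimal permits*. For such a permit $\pi=(Z,p,q)$, write $c_\pi=\mathrm{wt}_p(Z)$. Let $A(a,t)$ be the sum of $c_\pi$ over optimal permits that start at step $a$ or later and are active at step $t$.

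### 3.1 Reduction to Decreasing Weights

We maintain a partition of the inserted items into *live blocks*, ordered by age. Each block $\beta$ has a *price* $c_\beta$, fixed at its creation. In the following rule, we read $\mathrm{wt}_t(\emptyset)$ as $0$.

**Algorithm 2** (step $t$).

1. For each $j\ge0$ up to the number of live blocks, let $S_j$ be the union of $I_t$ and the $j$ newest live blocks. Let $k_j$ be the total price of these blocks.
2. Choose $j$ minimizing $2\,\mathrm{wt}_t(S_j)-k_j$.
3. If $S_j\ne\emptyset$, retire those $j$ blocks and create the block $S_j$ with price $\mathrm{wt}_t(S_j)$.
4. Run step $t$ of Algorithm 1 on the *block instance*. In this instance, each block $\beta$ is one item, inserted when it is created. Its weight is $c_\beta$ while it is live and $0$ afterwards.
5. When a set of blocks enters the cover of Algorithm 1, build the union of its currently live blocks, unless this union is empty. Keep it as long as that set remains in the cover.

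A block that is live now has been live ever since its creation. It is therefore contained in one of the unions being kept, and the output covers $U_t$. By (R1) and (R3), building a union of live blocks costs at most the sum of their prices. Thus Algorithm 2 pays at most the cost of Algorithm 1 on the block instance.

We say that a block is live at step $t$ if it is live after line 3 of that step. Let $t_\beta$ be the step at which $\beta$ is created, and $e_\beta\le n$ the last step at which it is live. Let $a_\beta-1$ be the creation step of the next older live block, with $a_\beta=1$ if there is none. Then $\beta=U_{t_\beta}\setminus U_{a_\beta-1}$. Blocks that are live at the same step have disjoint ranges $[a_\beta,t_\beta]$.

**Lemma 7.** *The blocks have the following properties.*

1. *If $\beta$ is live at step $t$, then $\beta$ and the newer live blocks have total price at most $2A(a_\beta,t)$.*
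2. *The total price $C$ of all blocks ever created is at most $2B^*$.*

*Proof.* For the first property, let $j$ be the choice made at step $t$. The union of $\beta$ and the newer live blocks is $U_t\setminus U_{a_\beta-1}$, which equals $S_{j'}$ for some $j'\ge j$. Their total price is
$$\mathrm{wt}_t(S_j)+k_{j'}-k_j\ \le\ 2\,\mathrm{wt}_t(S_{j'})\ =\ 2\,\mathrm{wt}_t(U_t\setminus U_{a_\beta-1}), \tag{3}$$
by the choice of $j$.

Let $S$ be the union of the sets of the optimal permits counted by $A(a_\beta,t)$. Earlier permits cannot contain items inserted at step $a_\beta$ or later, so $S\supseteq U_t\setminus U_{a_\beta-1}$. By (R1) and (R3), $\mathrm{wt}_t(S)\le A(a_\beta,t)$. If $S\ne U_t$, the property follows from (3) and (R2). If $S=U_t$, apply (3) to the oldest live block instead. It shows that all live blocks together have price at most $2\,\mathrm{wt}_t(S)$.

For the second property, let $B^*_t$ be the build cost of the optimum at step $t$. We claim that the minimum in line 2 is at most $2B_t^*$. If $I_t=\emptyset$, then $j=0$ has value $0$. Otherwise, the union $S$ of the sets built by the optimum at step $t$ contains $I_t$, and $\mathrm{wt}_t(S)\le B_t^*$ by (R1). If $S=U_t$, the largest $j$ proves the claim. If $S\neq U_t$, then (R2) gives $\mathrm{wt}_t(I_t)\le\mathrm{wt}_t(S)$, so $j=0$ proves it.

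Each block is retired at most once, so summing the claim over all steps gives $2C-C\le2B^*$. ∎

### 3.2 A Fractional Solution of the Block Instance

An optimal permit may cut across blocks arbitrarily, so it does not directly give a permit for the block instance. We instead retain its time interval and fill it with fractions of blocks, giving priority to those whose coverage ends first.

**Lemma 8.** *The block instance has a feasible primal solution $x$ with $B(x)\le6B^*$ and $Q(x)\le3Q^*$.*

*Proof.* We use three kinds of permit.

*Weightless blocks.* At every step with $U_t\ne\emptyset$, use a one-step permit for all blocks whose current weight is zero. This has no build cost, and its total query cost is at most $Q^*$. It remains to cover each block of positive price while it is live.

*Single blocks.* Let $h_\beta$ be the maximum of $t_\beta-1$ and the last active steps of all optimal permits that start in $[a_\beta,t_\beta-1]$. If $h_\beta\ge t_\beta$, use the permit $(\{\beta\},t_\beta,\min\{h_\beta,e_\beta\})$. These permits have total build cost at most $C$. Whenever one is active, its block is live, and an active optimal permit starts in the range of that block. Live blocks have disjoint ranges, so the total query cost is at most $Q^*$.

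*Fractions of blocks.* View a block $\beta$ of positive price as a *piece* of mass $c_\beta$, which may be split. Each piece has a *horizon*, initially $h_\beta$. It is *finished* if its horizon is at least $e_\beta$.

Process the optimal permits in order of their starting steps. A permit $\pi=(Z,p,q)$ scans the unfinished pieces that have horizon less than $q$ and belong to blocks created by step $p$. It takes them in order of increasing horizon, and sets the horizon of each piece taken to $q$. A piece *counts* for $\pi$ if it is still unfinished afterwards, that is, if $e_\beta>q$. The scan stops when the counted mass reaches $2c_\pi$, splitting the last piece if necessary, or when no candidates remain.

Let $f_{\pi,\beta}\in[0,1]$ be the fraction of $\beta$ taken by $\pi$. Add to $x$ the distribution of the permit
$$(\{\beta:f_{\pi,\beta}\ge\theta\},\,p,\,q),\qquad \theta\text{ uniform in }(0,1].$$
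This covers each $\beta$ to extent $f_{\pi,\beta}$ at steps $p,\dots,q$. Its query cost is $q-p+1$, and its build cost is at most the mass taken by $\pi$. The counted mass totals at most $2B^*$. The remaining mass taken totals at most $C$, since a piece is finished only once.

Over all three kinds, Lemma 7 gives $B(x)\le2B^*+2C\le6B^*$, and we have $Q(x)\le3Q^*$.

It remains to prove feasibility at an arbitrary step $t$. Call a piece *exposed* if its block is live at step $t$ and its horizon is less than $t$. Horizons only increase, so a piece that ceases to be exposed never becomes exposed again. We show that no piece is exposed once all optimal permits starting by step $t$ have been processed. Every piece of a live block is then covered at step $t$ by the permit that determined its horizon, which proves feasibility.

Suppose that some exposed piece of positive mass remains. Call an optimal permit $\pi$ that is active at $t$ *tight* if its counted mass is $2c_\pi$ and all its counted pieces were exposed when taken.

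Consider an active permit $\pi=(Z,p,q)$ that is not tight. Its counted pieces belong to blocks with $t_\beta\le p\le t\le q<e_\beta$, which are live at $t$. So $\pi$ either ran out of candidates, or took a piece whose horizon was at least $t$. In both cases, the scanning order implies that it took all exposed pieces of blocks created by step $p$.

Let $\sigma-1$ be the latest starting step of an active permit that is not tight, with $\sigma=1$ if there is none. Once that permit has been processed, all exposed pieces belong to blocks created in $[\sigma,t]$. The active permits starting in $[\sigma,t]$ are processed later and are all tight. They take exposed pieces of total mass at least $2A(\sigma,t)$, and none of this mass is taken twice by them while exposed. Since some exposed mass remains, the family
$$\mathcal B=\{\beta:\ \beta\text{ is live at }t,\ \ t_\beta\ge\sigma,\ \ h_\beta<t\}$$
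has total price greater than $2A(\sigma,t)$.

Let $\beta$ be the oldest block in $\mathcal B$. As $h_\beta<t$, no optimal permit active at $t$ starts in $[a_\beta,t_\beta-1]$. Hence $A(a_\beta,t)=A(t_\beta,t)\le A(\sigma,t)$. By Lemma 7, the total price of $\mathcal B$ is at most $2A(\sigma,t)$, a contradiction. ∎

*Proof of Theorem 2.* The block instance has decreasing weights and is revealed online. By Lemmas 3 and 8, Algorithm 2 pays at most
$$62\cdot6B^*+51\cdot3Q^*\le372\,(B^*+Q^*)=372\cdot\mathrm{opt}.\qquad∎$$
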